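\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{OldTheorem}{Theorem}
\renewcommand{\theOldTheorem}{\Alph{OldTheorem}}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}

\title[A short proof for a wavelet-type MT series]{A short proof of the maximal inequality for a wavelet-type Malmquist-Takenaka series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mnatsakanyan showed that the Malmquist-Takenaka series generated by the points $re^{2\pi i n(1-r)}$, $1\le n\le 1/(1-r)$, has a maximal partial sum operator that is bounded on $L^2(\T)$ uniformly in $r$. We give a short proof. Along each orbit of the rotation by $2\pi(1-r)$, the partial sums are truncations of a discrete convolution whose kernel telescopes. The estimate then follows from Bessel's inequality, Plancherel's theorem and the Hardy-Littlewood maximal theorem. We also deduce the almost everywhere convergence of the associated wavelet-type series.
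\end{abstract}
\maketitle

\section{Introduction}

A sequence $\mathbf a=(a_n)_{n\ge1}$ in the unit disk determines the Blaschke products $B_n$ and the Malmquist-Takenaka (MT) functions $\phi_n$ \cite{Malmquist,Takenaka},
\begin{equation}\label{MT}
B_n(z)=\prod_{j=1}^n\frac{\bar a_j}{|a_j|}\,\frac{z-a_j}{1-\bar a_jz},\qquad
\phi_n(z)=B_n(z)\frac{\sqrt{1-|a_{n+1}|^2}}{1-\bar a_{n+1}z},\qquad n\ge0 .
\end{equation}
Here $B_0=1$, and the factor corresponding to $a_j=0$ is $z$. The functions $\phi_n$ are orthonormal in $H^2(\T)$, and they are complete when $\sum_n(1-|a_n|)=\infty$. Expansions in them include power series and arise in nonlinear phase unwinding \cite{CP,CS}. Their pointwise behavior is governed by the maximal operator
$$
T^{\mathbf a}f(x):=\sup_N\Big|\sum_{n=0}^N\langle f,\phi_n\rangle\phi_n(e^{ix})\Big| .
$$
If $\mathbf a$ has finite length $L$, the supremum is over $0\le N<L$.

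The purpose of this paper is to give a short proof of the main theorem of Mnatsakanyan \cite{Mn2}.

\begin{theorem}\label{main}
Let $\frac12\le r<1$, and let $\mathbf a_r$ consist of the points $a_n=re^{2\pi in(1-r)}$, $1\le n\le[\frac1{1-r}]$. Then
$$
\|T^{\mathbf a_r}f\|_{L^2(\T)}\lesssim\|f\|_{L^2(\T)}
$$
for all $f\in L^2(\T)$, with a constant that does not depend on $r$.
\end{theorem}

Using the radii $1-2^{-m}$ in succession gives the following consequence, also stated in \cite{Mn2}. The system in it is a variant of the hyperbolic wavelets of Pap \cite{Pap}.

\begin{corollary}\label{cor}
Let $\mathbf b=(b_n)_{n\ge1}$, where $b_n=(1-2^{-m})e^{2\pi in2^{-m}}$ for $2^m\le n<2^{m+1}$. Then $T^{\mathbf b}$ is bounded on $L^2(\T)$, and the corresponding MT series of every $f\in H^2(\T)$ converges to $f$ almost everywhere.
\end{corollary}

The spacing of the points matters in Theorem \ref{main}. This is shown by an earlier result, which we quote only for comparison.

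\begin{OldTheorem}[\cite{Mn1}]\label{old}
If $\frac12\le r<1$ and $|a_n|\le r$ for all $n$, then
$$
\|T^{\mathbf a}\|_{L^2(\T)\to L^2(\T)}\lesssim\sqrt{\log\tfrac1{1-r}} ,
$$
and this order of growth is attained by suitable sequences.
\end{OldTheorem}

Theorem \ref{old} contains Carleson's theorem. Its proof treats $T^{\mathbf a}$ as a maximally modulated Hilbert transform of $f$. The proof of Theorem \ref{main} in \cite{Mn2}, which is the only earlier one we know, starts from the same representation. It linearizes the supremum, computes the $TT^*$ form, and adds three dilated or reflected copies of that form. The sum is then estimated region by region, using asymptotics for the phases of the Blaschke products.

We instead regard $T^{\mathbf a_r}$ as an operator on the coefficients $\langle f,\phi_n\rangle$. On each orbit of the rotation by $2\pi(1-r)$ it is a maximally truncated convolution on $\ZZ$, up to harmless factors. The identity
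\begin{equation}\label{telescope}
\sqrt{1-r^2}\,(-r)^n\phi_n=(-r)^nB_n-(-r)^{n+1}B_{n+1}
\end{equation}
shows that the convolution kernel is the difference sequence of a bounded sequence. This is all the cancellation we need, and no phase has to be computed.

Several ingredients are known. Identity \eqref{telescope} is the classical Christoffel-Darboux formula for MT systems with one variable at the origin. The rotation symmetry of $\mathbf a_r$ is also used in \cite{Mn2}, and an MT system of translates on the real line appears in \cite[Section 4.3]{CP}. Lemma \ref{cotlar} below is a discrete form of standard arguments of Calder\'on and Zygmund \cite{CZ} and Cotlar \cite{Cotlar}; we prove it in full. Our contribution is the reduction of Theorem \ref{main} to this lemma.

Section \ref{prelim} contains the lemma, and section \ref{model} gives a motivating example. Theorem \ref{main} is proved in section \ref{proofmain} and Corollary \ref{cor} in section \ref{proofcor}.

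\subsection*{Notation}
The relation $A\lesssim B$ means that $A\le CB$ with an absolute constant $C$, and $[x]$ is the integer part of $x$. The inner product $\langle\cdot,\cdot\rangle$ and the norm $\|\cdot\|_2$ refer to normalized Lebesgue measure on $\T$. We write $\ell^2=\ell^2(\ZZ)$.

\section{Preliminaries}\label{prelim}

The Hardy-Littlewood maximal theorem \cite{HL} says that
$$
Mc(k):=\sup_{d\ge0}\frac1{2d+1}\sum_{|m|\le d}|c_{k+m}|
$$
satisfies $\|Mc\|_{\ell^2}\lesssim\|c\|_{\ell^2}$. For a finitely supported sequence $\kappa$ on $\ZZ$, put
$$
H_\kappa c(k):=\sup_I\Big|\sum_{m\in I}\kappa_mc_{k+m}\Big| ,
$$
where $I$ runs over all intervals of integers. The norm of $H_\kappa$ on $\ell^2$ is subadditive in $\kappa$, and it does not change when $\kappa$ is translated or reflected.

\begin{lemma}\label{cotlar}
Suppose that $\kappa$ vanishes outside $\{1,\dots,K\}$ and that
\begin{gather*}
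|\kappa_1+\dots+\kappa_m|\le1,\qquad|\kappa_m|\le\frac1m\qquad(1\le m\le K),\\
|\kappa_m-\kappa_{m+1}|\le\frac1{m^2}\qquad(1\le m<K).
\end{gather*}
Then $\|H_\kappa c\|_{\ell^2}\lesssim\|c\|_{\ell^2}$.
\end{lemma}

\begin{proof}
Note that the last difference satisfies $|\kappa_K-\kappa_{K+1}|\le1/K$. We first bound the full sum $F_k:=\sum_m\kappa_mc_{k+m}$. Let $0<|\theta|\le\pi$ and $d=[1/|\theta|]+1$. Then
$$
\Big|\sum_{m<d}\kappa_me^{im\theta}\Big|\le\Big|\sum_{m<d}\kappa_m\Big|+\sum_{1\le m<d}m|\theta||\kappa_m|\le2 ,
$$
and summation by parts gives
$$
|1-e^{i\theta}|\,\Big|\sum_{m\ge d}\kappa_me^{im\theta}\Big|\le|\kappa_d|+\sum_{m\ge d}|\kappa_m-\kappa_{m+1}|\le\frac4d\le4|\theta| .
$$
So $\sum_m\kappa_me^{im\theta}$ is bounded by an absolute constant, and $\|F\|_{\ell^2}\lesssim\|c\|_{\ell^2}$ by Plancherel's theorem.

Next we compare each tail of the sum with an average of $F$. For any $d\ge1$,
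$$
\frac1d\sum_{j=1}^dF_{k-j}=\sum_{-d<m\le K}\lambda_mc_{k+m},\qquad\lambda_m:=\frac{\kappa_{m+1}+\dots+\kappa_{m+d}}d .
$$
The bound on the partial sums gives $|\lambda_m|\le2/d$ for all $m$. The bounds on the differences give $|\lambda_m-\kappa_m|\le d/m^2+1/K$ for $d\le m\le K$. Therefore
\begin{align*}
\Big|\sum_{m\ge d}\kappa_mc_{k+m}\Big|
&\le\frac1d\sum_{j=1}^d|F_{k-j}|+\frac2d\sum_{|m|<d}|c_{k+m}|+\sum_{d\le m\le K}\Big(\frac d{m^2}+\frac1K\Big)|c_{k+m}|\\
&\lesssim MF(k)+Mc(k),
\end{align*}
where the terms with $d/m^2$ are summed over the ranges $2^jd\le m<2^{j+1}d$. A sum over an interval is a difference of two tails, so $H_\kappa c\lesssim MF+Mc$. The maximal theorem finishes the proof.
\end{proof}

\section{A model case for the proof of Theorem \ref{main}}\label{model}

This section is motivation and is not used later. Take $\beta_m=m^{i\gamma}$ with $0<\gamma\le1$, and let $\kappa_m=\beta_m-\beta_{m+1}$ for $1\le m\le K$. Up to a constant, $\kappa$ satisfies the hypotheses of Lemma \ref{cotlar}. Its partial sums telescope, and the other two bounds follow from the mean value theorem. Unlike the Hilbert kernel $1/m$, it needs no cancellation between positive and negative $m$, which is why it can be truncated to arbitrary intervals. The related kernel $m^{-1}\sin(\gamma\log m)$ occurs in the model case of \cite[Section 3]{Mn2}.

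In the proof below, the role of $\beta_m$ is played by the value of a Blaschke product at a fixed point, viewed as a function of the number of its factors.

\section{Proof of Theorem \ref{main}}\label{proofmain}

Put $h=2\pi(1-r)$ and $L=[\frac1{1-r}]$, so that $a_j=re^{ijh}$. By convexity, $4^{-t}\le1-t$ for $0\le t\le\frac12$. Taking $t=1-r$ shows that $r^{-L}\le4$.

Fix $s\in[0,1)$. For $m\in\ZZ$ let $\zeta_m=e^{ih(s-m)}$ and
\begin{equation}\label{v}
v_m:=\frac{1-r^2}{1-r\zeta_m},\qquad\text{so that}\qquad1-v_m=-r\,\frac{\zeta_m-r}{1-r\zeta_m} .
\end{equation}
In particular, $|1-v_m|=r$. Define $(\beta_m)_{m\in\ZZ}$ by $\beta_0=1$ and $\beta_{m+1}=(1-v_m)\beta_m$. Then $|\beta_m|=r^m$, which is at most $4$ for $m\ge-L$. Our kernel is
$$
\kappa_m:=v_m\beta_m=\beta_m-\beta_{m+1}\quad\text{for }|m|\le L,\qquad\kappa_m:=0\quad\text{for }|m|>L .
$$

\begin{claim}\label{claim1}
For $0\le n<L$, $0\le k\le L$ and $z=e^{ih(k+1+s)}$,
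$$
\sqrt{1-r^2}\,(-r)^n\phi_n(z)=\frac{\kappa_{n-k}}{\beta_{-k}} .
$$
\end{claim}

\begin{claim}\label{claim2}
We have $\|H_\kappa c\|_{\ell^2}\lesssim\|c\|_{\ell^2}$, uniformly in $r$ and $s$.
\end{claim}

The theorem follows at once from these claims. Let $c_n=(-r)^{-n}\langle f,\phi_n\rangle$ for $0\le n<L$, and $c_n=0$ otherwise. Bessel's inequality gives $\|c\|_{\ell^2}\le4\|f\|_2$. By Claim \ref{claim1} and $|\beta_{-k}|\ge1$,
$$
T^{\mathbf a_r}f\big(h(k+1+s)\big)\le\frac1{\sqrt{1-r^2}}\sup_{N}\Big|\sum_{n=0}^N\kappa_{n-k}c_n\Big|\le\frac{H_\kappa c(k)}{\sqrt{1-r^2}}
$$
for $0\le k\le L$. As $k$ and $s$ vary, the points $h(k+1+s)$ fill an interval of length $h(L+1)>2\pi$. Hence, by Claim \ref{claim2},
$$
\|T^{\mathbf a_r}f\|_2^2\le\frac h{2\pi}\int_0^1\sum_{k=0}^L\big|T^{\mathbf a_r}f\big(h(k+1+s)\big)\big|^2\,ds\lesssim\frac{1-r}{1-r^2}\|c\|_{\ell^2}^2\lesssim\|f\|_2^2 .
$$

\subsection{Proof of Claim \ref{claim1}}
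Since $\bar a_{j+1}z=r\zeta_{j-k}$, formulas \eqref{MT} and \eqref{v} give
$$
\sqrt{1-r^2}\,(-r)^n\phi_n(z)=v_{n-k}\prod_{j=0}^{n-1}(1-v_{j-k})=v_{n-k}\frac{\beta_{n-k}}{\beta_{-k}} .
$$
As $|n-k|\le L$, this equals $\kappa_{n-k}/\beta_{-k}$. \qed

\subsection{Proof of Claim \ref{claim2}}
The sums of $\kappa$ telescope, so for every interval $I$,
\begin{equation}\label{cancel}
\Big|\sum_{m\in I}\kappa_m\Big|\le8 .
\end{equation}
For $|m|\le L$, let $w(m)=1+\min(|m|,L-|m|)$. From $|1-re^{iy}|^2=(1-r)^2+4r\sin^2\frac y2$ we obtain
\begin{equation}\label{size}
|\kappa_m|\le4|v_m|\lesssim\frac1{1+\dist\big(m-s,\frac1{1-r}\ZZ\big)}\le\frac2{w(m)} .
\end{equation}
For $-L\le m<L$, the recursion for $\beta$ gives
$$
\kappa_m-\kappa_{m+1}=\beta_m\big(v_m-v_{m+1}(1-v_m)\big)=\beta_mv_mv_{m+1}\Big(1+\frac1{v_{m+1}}-\frac1{v_m}\Big) .
$$
By \eqref{v}, we have $|1/v_{m+1}-1/v_m|\le rh/(1-r^2)\le\pi$. Thus
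\begin{equation}\label{smooth}
|\kappa_m-\kappa_{m+1}|\lesssim\frac1{w(m)w(m+1)} .
\end{equation}

Split $\kappa$ into its restrictions to the four intervals
$$
[-L,-L/2),\qquad[-L/2,0),\qquad[0,L/2],\qquad(L/2,L] .
$$
On each of them $w$ is monotone with unit steps. Number the integers of the interval $1,2,\dots$ in the direction of increasing $w$. This is a translation or a reflection, and $w\ge p$ at the $p$th point. By \eqref{cancel}, \eqref{size} and \eqref{smooth}, each renumbered piece satisfies the hypotheses of Lemma \ref{cotlar} after division by an absolute constant. Adding the four estimates proves Claim \ref{claim2}, and with it Theorem \ref{main}. \qed

\section{Proof of Corollary \ref{cor}}\label{proofcor}

As in \cite{Mn2}, we apply Theorem \ref{main} inside each dyadic block. We compare the sums of complete blocks with Abel means through a square function, following the idea of Kolmogorov's argument for lacunary partial sums \cite{Kol}.

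For $m\ge0$, let $r_m=1-2^{-m}$ and $\rho_m=r_m^{2^m}\le1/e$. The points $b_n$ with $2^m\le n<2^{m+1}$ are the roots of $z^{2^m}=\rho_m$. Up to a unimodular constant, their Blaschke product is
$$
Q_m(z)=\frac{z^{2^m}-\rho_m}{1-\rho_mz^{2^m}} .
$$
Let $f\in L^2(\T)$. Over a common denominator, the $m$th block of its MT series is
\begin{equation}\label{block}
f_m:=\sum_{n=2^m-1}^{2^{m+1}-2}\langle f,\phi_n\rangle\phi_n=Q_0\cdots Q_{m-1}\,\frac{p_m(z)}{1-\rho_mz^{2^m}} ,
\end{equation}
where $p_m$ is a polynomial of degree less than $2^m$ and $\|p_m\|_2\le2\|f_m\|_2$. By Bessel's inequality, $\sum_m\|f_m\|_2^2\le\|f\|_2^2$.

Let $f_m^*$ be the largest modulus of a partial sum of the sum in \eqref{block}. For $m\ge1$, the functions $\phi_n$ in this block are those generated by $\mathbf a_{r_m}$, rotated by $2\pi2^{-m}$ and multiplied by a common unimodular function. So Theorem \ref{main} gives
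\begin{equation}\label{inside}
\|f_m^*\|_2\lesssim\|f_m\|_2 .
\end{equation}
For $m=0$ this is trivial, since the block has one term.

For $u\in H^2(\T)$, write $P_lu(z)=u(r_lz)$. On $\T$ we have $|Q_j|=1$ and $|Q_j'|\lesssim2^j$. Also $\|p_m'\|_2\le2^m\|p_m\|_2$. Differentiating \eqref{block} therefore gives $\|f_m'\|_2\lesssim2^m\|f_m\|_2$. Since $1-r_l^n\le n2^{-l}$, it follows that
\begin{equation}\label{low}
\|f_m-P_lf_m\|_2\le2^{-l}\|f_m'\|_2\lesssim2^{m-l}\|f_m\|_2,\qquad m<l .
\end{equation}
If $|z|=r_l$ and $j\ge l$, then $|Q_j(z)|\le|z|^{2^j}+\rho_j\le2/e<3/4$. As $P_l$ is a contraction on $H^2(\T)$,
\begin{equation}\label{high}
\|P_lf_m\|_2\le\Big(\frac34\Big)^{m-l}\Big\|P_l\Big(\frac{f_m}{Q_l\cdots Q_{m-1}}\Big)\Big\|_2\le\Big(\frac34\Big)^{m-l}\|f_m\|_2,\qquad m\ge l .
\end{equation}

Put $g=\sum_mf_m\in H^2(\T)$. Any partial sum of the MT series that ends in the $l$th block differs from $P_lg$ by at most
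$$
R_l:=f_l^*+\Big|\sum_{m<l}(f_m-P_lf_m)-\sum_{m\ge l}P_lf_m\Big| .
$$
By \eqref{inside}, \eqref{low} and \eqref{high}, we have $\|R_l\|_2\lesssim\sum_m(3/4)^{|m-l|}\|f_m\|_2$. Young's inequality then gives $\sum_l\|R_l\|_2^2\lesssim\|f\|_2^2$. Now
$$
T^{\mathbf b}f\le\sup_l|P_lg|+\Big(\sum_lR_l^2\Big)^{1/2} ,
$$
and the radial maximal function of $g$ has $L^2$ norm $\lesssim\|g\|_2\le\|f\|_2$ by \cite{HL}. Hence $T^{\mathbf b}$ is bounded on $L^2(\T)$.

Finally, $R_l\to0$ almost everywhere because $\sum_lR_l^2$ is integrable, and $P_lg\to g$ almost everywhere by Fatou's theorem on radial limits. So the MT series converges to $g$ almost everywhere. If $f\in H^2(\T)$, then $g=f$ by completeness, since $\sum_n(1-|b_n|)=\infty$. \qed

\end{document}
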